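# The Economics of Mergers with Observable Investment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merging firms often argue that softer price competition will lead them to invest more, to the benefit of consumers. Motta and Tarantino (2021) refuted this argument for firms that choose investments and prices simultaneously. For firms that invest first and then set prices in view of each other's investments, they obtained only parametric results. This study settles the sequential case for logit and CES demand, with any number of asymmetric multiproduct firms whose investment costs are convex in the standard index of firm strength. Paralleling the distinction between price and quality competition that Qian, Mehra, and Liu (2026) use to study AI supply chains, we assign each firm one share for each kind of competition. We show that equilibrium is unique and that every merger without synergies strictly lowers consumer surplus, although it may raise every firm's investment. The cost condition is tight: arbitrarily slight concavity permits a profitable merger that benefits consumers. Finally, if an upstream provider resets its usage fee after the merger, consumers and the merging firms can both gain even under convex costs, but the provider always loses.

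## 1. Introduction

Investment has moved to the center of merger control. The European Commission objected to the Dow/DuPont merger partly on the ground that it would reduce innovation, whereas Draghi (2024) proposes that merging firms be allowed an "innovation defence." When qualities and costs are fixed, the standard models give authorities a clear benchmark: a merger without synergies harms consumers (Farrell and Shapiro 1990, Nocke and Schutz 2019). Whether this benchmark survives investment determines what merging firms should have to prove.

### 1.1. Observable Investment

Many investments are completed, and seen by rivals, before prices are set. A mobile operator builds its network before it designs tariffs, and a vendor of AI assistants fine-tunes its model before it sells subscriptions. An improvement then provokes price cuts by rivals, so firms hold back (Fudenberg and Tirole 1984). A merger removes this restraint among the merging firms. Observable investment thus gives the innovation defense an argument that simultaneous-move models leave out.

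### 1.2. Price Competition and Quality Competition

Qian, Mehra, and Liu (2026) study this timing in an AI supply chain, where two symmetric firms buy fine-tuning and inference from a foundation model provider. Their key idea is to track price competition and quality competition separately, and to divide the effect of each into a direct part and a part that runs through the provider's fees. They find that weaker price competition can *benefit* consumers, because it raises the return to quality. This happens exactly when the curvature of investment costs is below a threshold.

They do not consider mergers, and their two intensities are exogenous parameters of a linear demand system. A merger changes both intensities at once, by a different amount for each firm. Our model has two endogenous shares per firm, which loosely resemble the two parameters.

### 1.3. Motivation and Research Questions

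Motta and Tarantino (2021) analyze the simultaneous game by rewriting it as an aggregative game, in which a firm cares about its rivals only through a single sum. They point out that this reformulation is unavailable in the sequential game, and for that game they rely on parametric models. This leaves our first question: *When investments are observed before prices are set, can a merger without synergies benefit consumers?*

The answer may depend on technology, as the effect of price competition does in Qian, Mehra, and Liu. Hence our second question: *How much cost curvature is needed to rule out such a benefit?*

Their analysis also shows that an upstream provider adjusts its fees when downstream competition changes. This leads to our third question: *Can the provider's response reverse the effect of a merger?*

### 1.4. Key Findings

First, suppose that demand is logit or CES and that each firm's investment cost is convex in its *type*, the usual summary of its qualities and unit costs. Then the sequential game has a unique equilibrium, and every merger without synergies strictly lowers consumer surplus. There is no restriction on market size, market shares, or the number of firms and products, and all firms may invest.

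Second, the cost condition is tight. When costs have constant elasticity with respect to type, the threshold elasticity is exactly one.

Third, under logit demand, a provider that resets its inference price may cut it enough that both consumers and the merging firms gain. The provider itself always loses.

Section 2 discusses earlier work. Section 3 sets up the model, and Section 4 solves it. Sections 5, 6, and 7 answer the three questions in turn, and Section 8 concludes. All proofs are in the Appendix.

## 2. Literature Review

We draw on three streams of research: (i) mergers and investment, (ii) aggregative games, and (iii) downstream competition in supply chains.

### 2.1. Mergers and Investment

The closest work is Motta and Tarantino (2021), and Lefouili and Madio (2026) survey the field. Federico, Langus, and Valletti (2018) study stochastic innovation followed by price competition and find consumer harm in simulations. Bourreau, Jullien, and Lefouili (2024) decompose the effect of a merger on the parties' incentive to innovate, and Moraga-González and Motchenkova (2026) give a unified treatment of R&D incentives. D'Annunzio et al. (2026) analyze the development of new products in mergers to monopoly and three-to-two mergers. In other settings, mergers can raise innovation or consumer surplus by concentrating research in one laboratory (Denicolò and Polo 2018), by encouraging entry for buyout (Hollenbeck 2020), or by changing the product mix (Johnson and Rhodes 2021).

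To our knowledge, no earlier result signs the change in consumer surplus in the sequential logit or CES game with arbitrary asymmetries and investing outsiders. We provide such a result.

### 2.2. Aggregative Games

Nocke and Schutz (2018, 2019) show that under logit and CES demand a multiproduct firm is summarized by a scalar type. They use this property to analyze mergers with exogenous types. Anderson, Erkal, and Piccinin (2020) develop the comparative statics of aggregative oligopoly games on which Motta and Tarantino rely.

We take the pricing stage from Nocke and Schutz. The usual comparative statics do not apply to our investment stage, because marginal returns depend on two aggregates. Our technical contribution is a comparison lemma that handles both.

### 2.3. Downstream Competition in Supply Chains

Tyagi (1999) shows that a supplier's response can overturn the usual effects of downstream entry. Downstream mergers can lower input prices under two-part tariffs (Fauli-Oller and Sandonis 2010) and in successive oligopoly (Ghosh, Morita, and Wang 2019). Qian, Mehra, and Liu (2026) show that a provider may lower its inference price to sustain downstream fine-tuning.

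We show that this last mechanism can make a merger beneficial to consumers in a setting where the merger must harm them at any fixed fee.

## 3. Modeling Framework

There are $n\ge2$ firms. Firm $f$ sells a finite set of products $J_f$. Product $j$ has quality $v_j$, unit cost $c_j$, and price $p_j$.

### 3.1. Consumers

Market size is $L$, and $H_0\ge0$ measures the outside good. If $H_0=0$, we require that at least two firms remain after the merger. Demand takes one of the following two forms.

| | Logit, with scale $\tau>0$ | CES, with elasticity $\sigma>1$ |
|---|---|---|
| Contribution $h_j$ | $e^{(v_j-p_j)/\tau}$ | $v_jp_j^{1-\sigma}$ |
| Demand for $j$ | $Lh_j/H$ | $Lh_j/(p_jH)$ |
| Type $T_f$ | $\sum_{j\in J_f}e^{(v_j-c_j)/\tau-1}$ | $\alpha^{\sigma-1}\sum_{j\in J_f}v_jc_j^{1-\sigma}$ |
| Constants | $\alpha=1,\ M=L\tau$ | $\alpha=(\sigma-1)/\sigma,\ M=L/\sigma$ |

Here $H=H_0+\sum_jh_j$. Up to an additive constant, consumer surplus is
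$$CS=(M/\alpha)\log H .$$
The *market share* of firm $f$ is $s_f=\sum_{j\in J_f}h_j/H$, and the outside good has share $s_0=H_0/H$.

### 3.2. Firms

Each firm chooses an investment plan that determines the qualities and unit costs of its own products. By Lemma 1 below, a plan affects variable profits and consumer surplus only through the type $T_f$. We therefore let the firm choose $T_f$, and we write $C_f(T_f)$ for the least expenditure that delivers it.

**Assumption 1 (Nonincreasing Returns).** *The feasible types of firm $f$ form a closed interval with a positive lower endpoint. The cost $C_f$ is continuous, nondecreasing, and convex, and it tends to infinity if the interval is unbounded.*

The assumption permits kinks, capacity limits, and firms that cannot invest. It holds if products have separate costs, each satisfying these conditions as a function of that product's term in $T_f$. We maintain it except in Section 6.

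A *merger without synergies* places a set $I$ of at least two firms under common control. The merged firm chooses any feasible $(T_i)_{i\in I}$, pays $\sum_{i\in I}C_i(T_i)$, and prices all of its products jointly. Its type is $\sum_{i\in I}T_i$. Its least cost of attaining a given type again satisfies Assumption 1.

### 3.3. Upstream Provider

In the AI application, $c_j$ includes an inference price $p_I$, and $C_f$ includes a fine-tuning price $p_F$ per unit of data. These fees are fixed until Section 7. A market without a provider is the case $p_I=p_F=0$.

### 3.4. Model Timeline

Ownership is determined first, and fees are posted in Stage 0. In Stage 1, firms invest simultaneously. In Stage 2, they observe all investments and set prices simultaneously. An *equilibrium* is a subgame-perfect equilibrium in pure strategies. Uniqueness refers to the equilibrium types, which determine market shares, profits, and consumer surplus.

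## 4. Equilibrium Analysis

We solve the game backward. For $s\in(0,1)$, define
$$G(s)=se^{s/(1-s)}\quad\text{(logit)},\qquad G(s)=s\Big(\frac{1-\alpha s}{1-s}\Big)^{\alpha/(1-\alpha)}\quad\text{(CES)},$$
and
$$D(s)=1-s+\alpha s^2,\quad w(s)=\frac{s(1-s)(1-\alpha s)}{D(s)},\quad q(s)=G(s)(1-\alpha s)^2,\quad m(s)=\frac{w(s)}{q(s)}.$$

### 4.1. Pricing Decisions

**Lemma 1 (Equilibrium of the Pricing Subgame; Nocke and Schutz 2018, 2019).** *Each pricing subgame has a unique equilibrium. Its shares, aggregate $H$, and variable profits are determined by*
$$T_f=HG(s_f),\qquad \frac{H_0}{H}+\sum_fs_f=1,\qquad \pi_f=\frac{Ms_f}{1-\alpha s_f}. \tag{1}$$

The markup of firm $f$ is proportional to $1/(1-\alpha s_f)$. Its market share therefore measures how sheltered it is from price competition.

### 4.2. Investment Decisions

To measure quality competition, define
$$\Omega=s_0+\sum_fw(s_f),\qquad z_f=\frac{w(s_f)}{\Omega},\qquad r_f=m(s_f)(1-z_f).$$
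We call $z_f$ the *quality share* of firm $f$. Together with $s_0/\Omega$, the quality shares sum to one.

**Lemma 2 (Return to Investment).** *Let $R_f=\partial\pi_f/\partial T_f$, taking the response of all prices into account. Then*
$$\frac{\partial\log H}{\partial\log T_f}=z_f,\qquad R_f=\frac{Mr_f}{H},\qquad T_fR_f<\frac M\alpha,\qquad z_f\le1-\alpha s_f .$$

Thus $z_f$ is the fraction of an improvement that competition passes on to consumers. The return to investment is the product of a price term, $m(s_f)$, and a quality term, $1-z_f$, scaled by $M/H$.

The next lemma compares two market outcomes while pooling some sellers into a residual block. An *arrangement* on a finite set $K$ consists of shares $s_k\in(0,1)$ for $k\in K$, a residual share $s_\circ=1-\sum_Ks_k\ge0$, and a residual weight $w_\circ\ge0$. We put $\Omega=w_\circ+\sum_Kw(s_k)$, define $z_k$ and $r_k$ as above, and require that $z_k\le1-\alpha s_k$.

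By Lemma 2, a pricing equilibrium gives an arrangement on any subset $K$ of the firms, with $w_\circ=s_0+\sum_{f\notin K}w(s_f)$. Throughout, primes mark a second outcome and dots mark derivatives.

**Lemma 3 (Comparison of Two Outcomes).** *Let $\lambda\ge1$. Suppose that two arrangements on $K$ satisfy $s_\circ'\le s_\circ$ and $w_\circ'\le w_\circ$, and that for every $k\in K$:*

*a. if $s_k'>s_k$, then $r_k'\ge\lambda r_k$;*

*b. if $\lambda G(s_k')<G(s_k)$, then $r_k'\le\lambda r_k$.*

*Then $s_k'=s_k$ for every $k\in K$, and hence $s_\circ'=s_\circ$.*

In our applications $\lambda=H'/H$. Conditions (a) and (b) then follow from convex costs: a firm that invests more cannot have a lower marginal return.

The lemma is easy where $w$ is increasing. By (a), a firm that gains market share must lose quality share, so $\Omega$ must rise. But then no quality share rises and one falls, although they sum to one. The difficulty is that $w$ eventually decreases, beyond a share of about 36% under logit demand. A large firm that shrinks can then raise its rivals' returns, and most of the proof is devoted to bounding this feedback.

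**Proposition 1 (Existence and Uniqueness).** *Each $\pi_f$ is strictly concave in $T_f$. Under every ownership structure, the game has a unique equilibrium.*

## 5. Consumer Surplus and Merger Policy

We can now state the main result.

**Proposition 2 (Impact of Mergers on Consumer Surplus).** *Under logit or CES demand and Assumption 1, every merger without synergies strictly lowers consumer surplus.*

If consumers were not harmed, the outside good could not gain share. The merged firm can be treated either as the successor of one insider, with the other insiders' shares left to be filled, or as a block whose share has fallen. In both cases some firm must expand, which Lemma 3 excludes.

The proposition covers the cost structure of Qian, Mehra, and Liu (2026) when it is combined with logit demand.

**Corollary 1 (Quadratic Costs).** *Under logit demand, suppose that $V_j\ge0$ units of investment raise $v_j-c_j$ by $V_j$ and cost $p_FV_j+k_jV_j^2$, where $p_F\ge0$. If $2k_j\tau\ge L$ for all $j$, every merger without synergies strictly lowers consumer surplus.*

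In the simultaneous game, Motta and Tarantino (2021) also find that mergers reduce total investment. That conclusion does not carry over.

**Corollary 2 (Impact of Mergers on Investment).** *There is a logit duopoly satisfying Assumption 1 in which a merger strictly raises investment in both products.*

In the example, the merger raises total type by a factor close to $3/2$. The mechanism behind the innovation defense is therefore present and can be large. By Proposition 2, it still cannot compensate consumers for the higher markups.

## 6. Effect of Cost Curvature

We next ask whether Assumption 1 can be relaxed.

**Proposition 3 (Tightness of the Cost Condition).** *Fix logit demand or CES demand with any $\sigma>1$. Let $0<a<b<2a$, and let $C$ be increasing and twice continuously differentiable on $[a,b]$, with $\ddot C<0$. There is a duopoly in which firm 1 has feasible types $[a,b]$ and cost $C$, firm 2 has a linear cost, and:*

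*a. equilibrium is unique both before and after the firms merge;*

*b. the merger strictly raises both joint profit and consumer surplus.*

The merged firm cuts investment in one product and expands the other by more. This reallocation is akin to that of Denicolò and Polo (2018), and it does not rely on observability.

For costs proportional to $T^\beta$, Propositions 2 and 3 locate the threshold at $\beta=1$. If every firm has $\beta\ge1$, consumers lose in every market, whereas any $\beta<1$ admits a counterexample. Convexity *in quality* is not enough. Under logit demand, the cost $e^{\beta v/\tau}$ is strictly convex in $v$ for every $\beta>0$, yet it is proportional to $T^\beta$.

## 7. Effect of the Provider's Response

Proposition 2 signs the direct effect of a merger. We now add the indirect effect that runs through the provider.

Demand is logit, with $L=\tau=1$ and $H_0>0$. Fine-tuning is billed at cost, and the cost of inference is normalized to zero. In Stage 0, the provider chooses $p_I\ge0$ to maximize $p_IX$, where $X=1-s_0$ denotes total sales. Types are measured at $p_I=0$.

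**Proposition 4 (Impact of Mergers When the Provider Reprices).**

*a. Every merger without synergies strictly lowers the provider's profit.*

*b. There is a duopoly satisfying Assumption 1 in which a merger strictly lowers the inference price and strictly raises both consumer surplus and the firms' joint profit.*

In the example, a small firm's investment takes sales from a larger firm. Once the two merge, that investment becomes less attractive, and the provider cuts its fee to keep it in place. Investment is essential here: with fixed types, a merger to monopoly cannot benefit consumers even when the provider reprices (see Appendix A.7).

## 8. Conclusion

Making investment observable does not rescue the innovation defense under logit or CES demand with nonincreasing returns. Consumers can gain, however, if returns are increasing or an upstream supplier changes its price.

### 8.1. Theoretical Contributions

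We extend the consumer-harm result of Motta and Tarantino (2021) to the sequential game, for asymmetric multiproduct firms, and we prove that equilibrium is unique. The argument rests on two sets of shares that each sum to one.

The results have limits. They concern deterministic investment without spillovers between firms, and they do not cover linear or mixed logit demand. Assumption 1 is tight as a condition that must work for all market sizes, but in a given market a weaker condition may suffice.

### 8.2. Policy Implications

First, evidence that a merger will raise investment does not establish that consumers will gain (Corollary 2). Second, within this model, parties who claim a consumer benefit must show synergies, increasing returns, or lower input prices (Propositions 2–4). Third, in an AI supply chain it matters whether the provider prices the affected market separately. If the firms pay a list price that their merger will not move, Proposition 2 is the relevant benchmark.

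## Appendix: Proofs

### A.1. Two Auxiliary Lemmas

Write $u=1-s$, $\gamma=1-\alpha/4$, $E(s)=w(s)/u^\gamma$, and $B(z)=z(1-z)$. We use the identities
$$D=u(1-\alpha s)+\alpha s=1-s(1-\alpha s),\qquad \frac{\dot G}{G}=\frac1s+\frac{\alpha}{u(1-\alpha s)}=\frac1w .$$
They give
$$\frac{\dot E}{E}=\frac1s-\frac{\alpha}{1-\alpha s}+\frac{1-2\alpha s}{D}-\frac{\alpha}{4u}
=\frac{1-2\alpha s}{s(1-\alpha s)D}-\frac{\alpha}{4u}. \tag{2}$$

**Lemma A1.** *On $(0,1)$:*

*(i) $G(s)/s$ is strictly increasing, and $w(s)/s$ is decreasing and below one;*

*(ii) $s\dot q/q\ge\gamma$;*

*(iii) $m$ is strictly decreasing;*

*(iv) $EG$ is strictly increasing.*

*Proof.* (i) The first claim follows from $\dot G/G>1/s$. For the second, $w/s=1-\alpha s/D$, and $s/D$ has derivative $(1-\alpha s^2)/D^2>0$.

(ii) Differentiation gives
$$\frac{s\dot q}{q}=1-\frac{\alpha s(1-2s)}{u(1-\alpha s)} .$$
Now use $4s(1-2s)=u^2-(1-3s)^2\le u^2\le u(1-\alpha s)$.

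(iii) Since $m=(s/G)\,u/[(1-\alpha s)D]$,
$$\frac{\dot m}{m}=-\frac{\alpha s}{u(1-\alpha s)}-\frac{\alpha s(2-s)}{uD}<0 .$$

(iv) By (2),
$$\frac{\dot E}{E}+\frac{\dot G}{G}=\frac{2-s}{sD}+\frac{\alpha s}{u(1-\alpha s)}-\frac{\alpha}{4u}\ge1+\alpha\,\frac{s-1/4}{1-s}\ge1-\frac\alpha4>0.\qquad\blacksquare$$

**Lemma A2.** *Let $0<s'<s<1$ and $0<z\le1-\alpha s$. If*
$$\tfrac12\le z'\le\min\{zE(s')/E(s),\ 1-\alpha s'\},$$
*then*
$$B(z')\frac{(1-s')^\gamma}{q(s')}>B(z)\frac{(1-s)^\gamma}{q(s)} .$$

*Proof.* For $x\in[s',s]$, define
$$y(x)=\min\{zE(x)/E(s),\,1-\alpha x\},\qquad \Phi(x)=B(y(x))\frac{(1-x)^\gamma}{q(x)} .$$
We have $y(s)=z$. Also $B(z')\ge B(y(s'))$, because $1/2\le z'\le y(s')$. It therefore suffices to show that $\Phi$ is strictly decreasing.

The function $\Phi$ is positive and Lipschitz. Almost everywhere, $\dot y$ equals the derivative of a branch that attains the minimum. We check that $\dot\Phi<0$ on each branch, writing $u=1-x$.

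On the branch $y=1-\alpha x$, we have $\Phi=\alpha u^\gamma x/[G(x)(1-\alpha x)]$, so
$$\frac{\dot\Phi}{\Phi}=-\frac\gamma u-\frac{\alpha}{u(1-\alpha x)}+\frac{\alpha}{1-\alpha x}<0 .$$

On the other branch, $y$ is proportional to $E$. Since $m=Eu^\gamma/q$, the function $\Phi$ is proportional to $(1-y)m$. Hence
$$\frac{\dot\Phi}{\Phi}=\frac{\dot m}{m}-\frac{y}{1-y}\frac{\dot E}{E}
=\frac{2y-1}{1-y}\Big(-\frac{\dot E}{E}\Big)-\frac\gamma u-\frac{\dot q}{q}. \tag{3}$$
If $\dot E\ge0$, the first form is negative. If $\dot E<0$ and $y\le1/2$, the second form is negative.

Suppose finally that $\dot E<0$ and $y>1/2$. Since $y\le1-\alpha x$, we have $\alpha x<1/2$, so (2) gives $-\dot E/E<\alpha/(4u)$. Also $(2y-1)/(1-y)<1/(\alpha x)$. Moreover $x>1/3$. Indeed, for $x\le1/3$ the first term on the right of (2) is at least $1$, while $\alpha/(4u)\le3/8$, so $\dot E$ would be positive. The product in the second form of (3) is therefore less than $1/(4xu)<3/(4u)\le\gamma/u$, and again $\dot\Phi<0$. $\blacksquare$

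### A.2. Proofs of Lemmas 1 and 2

*Lemma 1.* We recall the argument for completeness. Fix $H_{-f}=H-\sum_{j\in J_f}h_j>0$. Given the firm's total contribution, profit is strictly concave in the individual $h_j$. It is maximized by equal absolute markups under logit demand and by equal relative markups under CES demand. As a function of the firm's share $s$, profit is then
$$Ms\log\frac{eT_f(1-s)}{H_{-f}\,s}\quad\text{(logit)},\qquad
Ls\Big[1-\alpha\Big(\frac{H_{-f}\,s}{T_f(1-s)}\Big)^{(1-\alpha)/\alpha}\Big]\quad\text{(CES)}.$$
Both functions are strictly concave and have interior maximizers. Their first-order conditions give (1). Since $G$ is an increasing bijection from $(0,1)$ to $(0,\infty)$, the equation $H_0/H+\sum_fG^{-1}(T_f/H)=1$ has exactly one solution. $\blacksquare$

*Lemma 2.* Differentiating (1) gives
$$ds_k=w(s_k)(d\log T_k-d\log H),\qquad ds_0=-s_0\,d\log H .$$
These changes sum to zero, so $\partial\log H/\partial\log T_f=z_f$. Therefore
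$$T_fR_f=\frac{Mw(s_f)(1-z_f)}{(1-\alpha s_f)^2}<\frac{Ms_f}{D(s_f)}<\frac M\alpha. \tag{4}$$
Dividing the equality by $T_f=HG(s_f)$ gives $R_f=Mr_f/H$.

For the last claim, let $s=s_f$ and $u=1-s$. The other shares, including $s_0$, sum to $u$. Lemma A1(i) then gives $\Omega-w(s)\ge w(u)$, so
$$\frac{z_f}{1-z_f}\le\frac{w(s)}{w(u)}=\frac{(1-\alpha s)D(u)}{(1-\alpha u)D(s)}\le\frac{1-\alpha s}{\alpha s}.$$
The final step uses $(1-\alpha u)D(s)-\alpha sD(u)=u(1-\alpha u-\alpha^2s)\ge0$. $\blacksquare$

### A.3. Proof of Lemma 3

Since $s_\circ'\le s_\circ$, it suffices to show that no $k\in K$ has $s_k'>s_k$. Suppose otherwise. Let $f$ maximize $q(s_k')/q(s_k)$ over $K$, and call the maximum $Q$. Since $q$ is strictly increasing, $Q>1$ and $s_f'>s_f$. Write $w_k=w(s_k)$ and $N=\Omega-w_f>0$, and likewise with primes.

**Step 1: Some other firm loses market share and gains quality share.** By (a), $r_f'\ge\lambda r_f$. Since $m$ is strictly decreasing, this gives $z_f'<z_f$. Moreover,
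$$\frac1{r_f}=\frac1{m(s_f)}+\frac{q(s_f)}{N},$$
and the same identity holds with primes. Because $1/r_f'\le1/(\lambda r_f)$ and $1/m(s_f')>1/(\lambda m(s_f))$, we obtain $q(s_f')/N'<q(s_f)/(\lambda N)$. That is, $N'/N>\lambda Q$.

Now $N=w_\circ+\sum_{k\ne f}w_k$ and $w_\circ'\le w_\circ$. Thus $K\setminus\{f\}$ is nonempty, and a maximizer $g$ of $w_k'/w_k$ on this set satisfies
$$A:=\frac{w_g'}{w_g}\ge\frac{N'}{N}>\lambda Q. \tag{5}$$
If $s_g'\ge s_g$, then $w=mq$ and Lemma A1(iii) would give $A\le Q$. Hence $s_g'<s_g$. Also,
$$\frac{z_g'}{z_g}=\frac{A\Omega}{\Omega'}\ge\frac{N'/\Omega'}{N/\Omega}=\frac{1-z_f'}{1-z_f}>1. \tag{6}$$

**Step 2: Condition (b) applies to $g$.** Let $\rho=(1-s_g')/(1-s_g)>1$. The total of the shares other than $g$'s grows by the factor $\rho$, and the residual share does not grow. Some $k\in K$ therefore has $s_k'\ge\rho s_k$, and Lemma A1(ii) yields
$$Q\ge\rho^\gamma. \tag{7}$$
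By (5), (7), and Lemma A1(iv),
$$\lambda<\frac AQ\le\frac{A}{\rho^{\gamma}}=\frac{E(s_g')}{E(s_g)}<\frac{G(s_g)}{G(s_g')} .$$
Condition (b) now gives $r_g'\le\lambda r_g$.

Put $\xi=\Omega'/(\lambda\Omega)$ and $P=q(s_g)/q(s_g')>1$. Since $r_k=\Omega B(z_k)/q(s_k)$, the inequalities for $f$ and $g$ become
$$\xi\,\frac{B(z_f')}{B(z_f)}\ge Q,\qquad \xi P\,\frac{B(z_g')}{B(z_g)}\le1. \tag{8}$$

**Step 3: $z_f<1/2$.** Let $Z=\Omega-w_f-w_g\ge0$, $t=Z/w_f$, and $\kappa=w_f/w_g$. Then $B(z_f)/B(z_g)=(1+t\kappa)/(1+t)$. Since $PQ>1$, the inequalities (8) imply
$$\frac{1+t'\kappa'}{1+t'}>\frac{1+t\kappa}{1+t}. \tag{9}$$
The choice of $g$ gives $Z'\le AZ$, that is, $t'\kappa'\le t\kappa$. So (9) forces $t'<t$. Furthermore $w_f'/w_f<Q<A$, so $\kappa'<\kappa$. If $\kappa\ge1$, then
$$\frac{1+t'\kappa'}{1+t'}\le\frac{1+t'\kappa}{1+t'}\le\frac{1+t\kappa}{1+t},$$
contrary to (9). Hence $\kappa<1$. This means $z_f<z_g$, and therefore $z_f<1/2$.

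**Step 4: Contradiction.** Since $z_f'<z_f<1/2$, we have $B(z_f')<B(z_f)$. The first inequality in (8), together with (7), gives $\xi>Q\ge\rho^\gamma$. The second then gives
$$\rho^\gamma P\,B(z_g')<B(z_g). \tag{10}$$
In particular $B(z_g')<B(z_g)$. Since $z_g'>z_g$ by (6), it follows that $z_g'>1/2$. Next,
$$z_g'=\frac{z_gA}{\lambda\xi}<\frac{z_gA}{\rho^\gamma}=z_g\frac{E(s_g')}{E(s_g)} .$$
Finally, $z_g\le1-\alpha s_g$ and $z_g'\le1-\alpha s_g'$ by the definition of an arrangement. Lemma A2 therefore applies to $g$ and gives $\rho^\gamma P\,B(z_g')>B(z_g)$, contradicting (10). $\blacksquare$

### A.4. Proof of Proposition 1

*Concavity.* Raise $T_f$ to $T_f'$, holding the other types fixed. By Lemma 2, $\lambda=H'/H>1$. By (1), every other positive share falls, so $s_f'>s_f$. Suppose that $R_f'\ge R_f$, which means $r_f'\ge\lambda r_f$. Apply Lemma 3 with all firms in $K$ and the outside good as the residual. Condition (a) holds, and (b) is vacuous because no type falls. The lemma contradicts $s_f'>s_f$. Hence $R_f$ is strictly decreasing in $T_f$.

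*Existence.* If a firm's interval is unbounded, its marginal cost is eventually bounded away from zero, whereas $R_f<M/(\alpha T_f)$. Types above some bound are therefore strictly dominated, and this bound does not depend on $H_0$. The truncated game has compact intervals as strategy sets. Its payoffs are continuous and concave in own type, so it has a pure equilibrium (Debreu 1952).

*Uniqueness.* In equilibrium, $R_k$ is a subgradient of $C_k$ at $T_k$, where $C_k=+\infty$ outside the feasible interval. Subgradients of a convex function are monotone, so any two equilibria satisfy
$$(T_k'-T_k)(R_k'-R_k)\ge0. \tag{11}$$
Label the equilibria so that $\lambda=H'/H\ge1$. We have
$$T_k'/T_k=\lambda G(s_k')/G(s_k),\qquad R_k'/R_k=r_k'/(\lambda r_k).$$
Hence (11) implies (a) and (b). Lemma 3, with the outside good as the residual, shows that all shares coincide, so $r_k'=r_k$. If $\lambda>1$, then $T_k'>T_k$ and $R_k'<R_k$, contrary to (11). Thus $\lambda=1$ and the types coincide. $\blacksquare$

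### A.5. Proofs of Proposition 2 and Its Corollaries

*Proposition 2.* Let primes denote the post-merger equilibrium, and suppose that $\lambda=H'/H\ge1$. Then $s_0'\le s_0$. Every outsider satisfies (11), and hence (a) and (b).

Let $S'$ be the share of the merged firm, $T_I'=\sum_{i\in I}T_i'$ its type, and $R_I'$ its marginal return. Each $T_i'$ is optimal given the other components, so $R_I'$ is a subgradient of $C_i$ at $T_i'$. Therefore
$$(T_i'-T_i)(R_I'-R_i)\ge0\qquad\text{for all }i\in I. \tag{12}$$
In each of three exhaustive cases, we construct arrangements that satisfy the hypotheses of Lemma 3 and have $s_\circ'<s_\circ$. This contradicts the lemma.

*Case 1: $T_i'>T_i$ for some insider $i$.* Let $K$ consist of the outsiders and $i$, and let $i$ stand for the merged firm in the second arrangement. The pre-merger residual consists of the outside good and the other insiders. The post-merger residual is the outside good alone. Hence $s_\circ'<s_\circ$ and $w_\circ'\le w_\circ$. By (12), $R_I'\ge R_i$, which gives (a) for $i$. Condition (b) is vacuous for $i$, because $T_I'>T_i$.

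*Case 2: Case 1 fails, and $S'<s_i$ for some insider $i$.* Use the same construction with this $i$. Now (a) is vacuous for $i$. If $\lambda G(S')<G(s_i)$, then $T_i'\le T_I'<T_i$, and (12) gives $R_I'\le R_i$. So (b) holds.

*Case 3: $T_i'\le T_i$ and $S'\ge s_i$ for all insiders $i$.* Let $K$ be the set of outsiders, which may be empty. Put $\hat s_i=S'T_i'/T_I'$, so that $\sum_I\hat s_i=S'$. By (1) and Lemma A1(i),
$$\hat s_i=\frac{T_i'}{H'}\,\frac{S'}{G(S')}\le\frac{T_i}{H}\,\frac{s_i}{G(s_i)}=s_i,$$
with strict inequality if $S'>s_i$. Thus $S'\le\sum_Is_i$. Equality would imply $S'>s_i$ for every $i$, making each of these inequalities strict. Hence $S'<\sum_Is_i$, and so $s_\circ'<s_\circ$. Finally, Lemma A1(i) gives
$$w(S')=\sum_{i\in I}\hat s_i\,\frac{w(S')}{S'}\le\sum_{i\in I}s_i\,\frac{w(s_i)}{s_i}=\sum_{i\in I}w(s_i),$$
so $w_\circ'\le w_\circ$.

All three cases are impossible, so $H'<H$. $\blacksquare$

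*Corollary 1.* Let $t_j$ be the term of product $j$ in $T_f$. It is proportional to $e^{V_j/\tau}$. By (4), the marginal return to $V_j$ is $t_jR_f/\tau<L$ under any ownership structure. Any $V_j>0$ with $p_F+2k_jV_j>L$ is therefore strictly dominated and can be removed.

If only $V_j=0$ remains, there is nothing to check. Otherwise, the marginal cost of $t_j$ on the remaining interval is $\tau(p_F+2k_jV_j)/t_j$. This is nondecreasing because $p_F+2k_jV_j\le L\le2k_j\tau$. Hence Assumption 1 holds and Proposition 2 applies. $\blacksquare$

*Corollary 2.* Take $M=1$ and two single-product firms with $C(T)=T-1/10$ on $[1/10,\infty)$. Let $H_0\downarrow0$.

The pre-merger equilibrium is unique and hence symmetric. Since $H\ge0.1/G(1/2)$, we have $s_0\to0$, $s_f\to1/2$, and $z_f\to1/2$. By (4), $T_fR_f=s_f(1-z_f)/D(s_f)\to1/3$. The lower bound eventually does not bind, so $R_f=1$ and $T_f\to1/3$.

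For a logit monopolist with share $S'$, we have $1-z=D(S')$, so (4) reduces to
$$T_I'R_I'=S'. \tag{13}$$
Since $G(S')/(1-S')=T_I'/H_0\to\infty$, we have $S'\to1$, and hence $T_I'\to1$. Total investment therefore rises. The merged firm is indifferent about how to divide it, and the equal division raises each product's type from about $1/3$ to about $1/2$. $\blacksquare$

### A.6. Proof of Proposition 3

Put $\varepsilon=1/H_0$, $\theta=M\varepsilon$, $Y=\sum_fT_f$, and $s_f=\varepsilon y_f$. Equation (1) becomes
$$T_f\Big(1-\varepsilon\sum_ky_k\Big)=y_f\,\frac{G(\varepsilon y_f)}{\varepsilon y_f},$$
where $G(s)/s=1+\alpha s+O(s^2)$ is analytic at zero. By the implicit function theorem, $y_f=T_f(1-\varepsilon Y-\alpha\varepsilon T_f)+O(\varepsilon^2)$. Under either ownership structure, it follows that
$$\pi_f=\theta\big[T_f-\varepsilon T_fY+O(\varepsilon^2)\big],\qquad H=H_0+Y+O(\varepsilon). \tag{14}$$
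The bounds on the remainders, and on their first two derivatives in the types, are uniform on compact sets.

Choose $0<\delta<b-a$ and $\nu$ with $b+2\delta<\nu<2a$. Give firm 2 the feasible types $[\delta/4,\delta]$ and the cost $\theta(1-\varepsilon\nu)T_2$. Choose market size so that
$$\theta(b-a)\big[1-\varepsilon(a+b+3\delta/4)\big]=C(b)-C(a).$$
Then $\theta$ has a positive limit as $\varepsilon\to0$. Take $\varepsilon$ small.

Before the merger, firm 2's marginal payoff is $\theta\varepsilon[\nu-T_1-2T_2+O(\varepsilon)]>0$ throughout the feasible set, so $T_2=\delta$. After the merger, the marginal payoff of $T_2$ is $\theta\varepsilon[\nu-2T_1-2T_2+O(\varepsilon)]<0$, so $T_2'=\delta/4$.

In both cases the relevant payoff is strictly convex in $T_1$, since its second derivative is $-\ddot C+O(\varepsilon)$. Only $a$ and $b$ can be optimal. By (14), the gain from moving from $a$ to $b$ is
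$$\theta(b-a)\big[-\varepsilon\delta/4+O(\varepsilon^2)\big]\ \text{ before the merger},\qquad
\theta(b-a)\big[\varepsilon\delta/4+O(\varepsilon^2)\big]\ \text{ after it}.$$
The unique equilibria are therefore $(a,\delta)$ and $(b,\delta/4)$, and
$$H'-H=b-a-3\delta/4+O(\varepsilon)>0 .$$
The merged firm could reproduce the pre-merger types and prices, but its unique optimum differs from them. Joint profit thus rises strictly. $\blacksquare$

### A.7. Proof of Proposition 4

A fee $p_I$ multiplies every type by $e^{-p_I}$. By (1), this has the same effect on shares and profits as replacing $H_0$ with $H_0e^{p_I}$, and we use that normalization. Then
$$p_I=\log\frac{(1-X)H}{H_0}, \tag{15}$$
and consumer surplus equals $-\log(1-X)$ up to a constant.

*Part (a).* The investment game has a unique equilibrium, continuous payoffs, and strategy sets that can be truncated independently of $p_I$. Sales are therefore continuous in $p_I$. Since $s_f\le G(s_f)\le T_fe^{-p_I}/H_0$, the provider's profit vanishes as $p_I\to\infty$. Its maximum is thus attained at some $p_I>0$. By Proposition 2, pre-merger sales at the optimal post-merger fee strictly exceed post-merger sales. The provider therefore earned strictly more before the merger.

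*Part (b).* Let $\bar T=G(0.1)+G(0.2)\approx0.36856$ and $H_0=0.7e^{-1.4}$. Firm 2 has the fixed type $G(0.2)\approx0.25681$. Firm 1 chooses
$$T_1\in[\,0.7\bar T-G(0.2),\ G(0.1)\,]$$
at constant marginal cost $c=0.3/\bar T\approx0.814$. The lower endpoint is about $0.0012$, so Assumption 1 holds.

*Before the merger.* Let $\psi(X)$ be the fee that yields sales $X$ when $T_1=G(0.1)$. At given sales, a lower $T_1$ means a lower $H$. By (15), every equilibrium with sales $X$ therefore has $p_I\le\psi(X)$.

When $T_1=G(0.1)$ and $X=0.3$, we have $H=1$, shares $(0.1,0.2)$, and $\psi(0.3)=1.4$. With types held fixed, $d\log H/dX=-1/(w(s_1)+w(s_2))$, so $\psi$ is decreasing. For $X\ge0.3$,
$$\frac{d(X\psi)}{dX}=\psi-\frac{X}{1-X}-\frac{X}{w(s_1)+w(s_2)}<1.4-\frac37-1<0. \tag{16}$$
Sales of $0.3$ or more thus earn the provider at most $0.42$.

At $X=0.3$, we have $m(0.1)\approx0.983$ and $z_1\approx0.095$, so $R_1\approx0.890>c$. By continuity and Proposition 1, the type $G(0.1)$ remains optimal at the fee $\psi(X)$ for $X$ slightly below $0.3$. By (16), such a fee earns more than $0.42$. Every optimal pre-merger fee therefore has $X<0.3$ and $p_I>1.4$.

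*After the merger.* By (13), the marginal return is $X/T$. The optimal total type is therefore $T(X)=0.7\bar T$ for $X\le0.21$, $T(X)=X/c$ for $0.21\le X\le0.3$, and $T(X)=\bar T$ for $X\ge0.3$. By concavity these conditions are also sufficient. Sales $X$ thus correspond to the fee
$$\chi(X)=\log\frac{(1-X)\,T(X)}{H_0\,G(X)},$$
which is continuous and strictly decreasing. We have $\chi(0.3)=1.4+\log(\bar T/G(0.3))\approx1.177$, so the provider can earn more than $0.35$.

On $(0,0.21)$, the derivative of $X\chi$ is $\chi-1/(1-X)^2$. A stationary point there earns $X/(1-X)^2<0.34$ and cannot be optimal. On $(0.21,0.3)$, the derivative is
$$\chi-\frac{X}{1-X}-\frac{X}{(1-X)^2}>1.17-\frac37-\frac{30}{49}>0 .$$
Every optimal post-merger fee therefore has $X\ge0.3$ and $p_I<1.18$.

Sales rise, so consumer surplus rises. The merged firm could keep the pre-merger types and retail prices while paying the lower fee, so joint profit rises as well. $\blacksquare$

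*Fixed types.* Consider a merger to monopoly in which no firm can invest. Lemma A1(i) gives $G(X)>\sum_fG(s_f)$ and $w(X)<\sum_fw(s_f)$ when $X=\sum_fs_f$. At any given $X$, the merger therefore lowers both the fee (15) and the provider's marginal revenue, $p_I-X/(1-X)-X/\sum_fw(s_f)$. Optimal sales cannot rise, as claimed in Section 7.
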